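\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{algorithm}{Algorithm}
\newtheorem{open}{Open Problem}
\newcommand{\R}{\mathbb R}
\let\eps=\varepsilon

\title{Locked Unfoldings of Convex Polyhedra,\\ and Blooming in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The regular tetrahedron has a nonoverlapping unfolding that cannot be
continuously bloomed, and some convex polyhedron has a nonoverlapping edge
unfolding that cannot be bloomed monotonically. This answers a question of
Miller and Pak. In contrast, the source unfolding of a convex polytope of any
dimension blooms monotonically, which proves their blooming conjecture.
\end{abstract}

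\section{Introduction}

A flat pattern of stiff material is useful for building a polyhedron only if
it can be bent into place without colliding with itself. For a convex
polyhedron one might expect this to be automatic, because there is always room
on the outside. We show that it is not, even for the regular tetrahedron. We
also show that a well-chosen pattern always works, in every dimension.

\paragraph{Unfolding.}
Let $Q\subset\R^{d+1}$ be a full-dimensional convex polytope, $d\ge2$. An
\emph{unfolding} removes a closed polyhedral set of cuts from $\partial Q$,
leaving an intrinsically flat open ball $U$ whose development into $\R^d$ is
injective. For $d=2$ the cuts form a tree through all the vertices. They may
run through facets; if they follow edges, we have an \emph{edge unfolding}.
Whether edge unfoldings always exist is D\"urer's problem \cite{OR19}. General
unfoldings do exist: there are the source and star unfoldings for $d=2$
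\cite{SS86,AO92}, and the source unfolding for all $d$ \cite{MP08}.

\paragraph{Blooming.}
The \emph{plates} of an unfolding are the components of the intersections of
$U$ with the open facets. The \emph{hinges} are defined in the same way from
the ridges, the faces of dimension $d-1$. Every hinge separates the ball $U$,
so the plates and hinges form a tree. A choice of dihedral angles at the hinges
therefore determines a map $U\to\R^{d+1}$, up to a rigid motion. A
\emph{continuous blooming} changes the angles continuously from their values on
$Q$ to $\pi$ while keeping this map injective. It is \emph{monotone} if no
angle ever decreases.

Biedl, Lubiw, and Sun \cite{BLS05} found an unfolding of a nonconvex polyhedron
that has no blooming. Following a suggestion of Connelly, Miller and Pak
\cite[Conjecture~9.12]{MP08} conjectured that every convex polytope, of any
dimension, has an unfolding with a monotone blooming, and they expected the
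source unfolding to be one. They also raised the question of whether any
unfolding of a convex polytope fails to bloom, and recorded that they disagreed
about the answer. Demaine, Demaine, Hart, Iacono, Langerman, and O'Rourke
\cite{DDH11} proved the conjecture for $d=2$ in two ways. They bloomed the
source unfolding by a post-order traversal of its tree, and they showed that
any unfolding blooms once further cuts have turned its tree into a path. We
know of no later result that decides whether the further cuts are needed, or
that treats $d>2$.

\paragraph{Our results.}
Section~\ref{sec:lock} shows that the further cuts are needed. It constructs an
unfolding of the regular tetrahedron that has no blooming, even if the hinges
may turn back and forth through any angle. Section~\ref{sec:edge} derives from
it an edge unfolding of a convex polyhedron that has no monotone blooming.

Section~\ref{sec:source} proves the Miller--Pak conjecture for all $d$. The
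source unfolding blooms under every schedule that opens the hinges from the
leaves toward the root. Some restriction on the schedule is necessary: we give
a negative answer to Open Problem~2 of \cite{DDH11}.
Section~\ref{sec:open} lists what remains unresolved.

\section{An Unfolding That Cannot Be Bloomed}
\label{sec:lock}

\begin{theorem}\label{thm:lock}
The regular tetrahedron has an unfolding with no continuous blooming. Its cut
is a simple polygonal path, and its development is a simple polygon.
\end{theorem}

Around each vertex of the base, our unfolding contains two strips that leave
the base in opposite directions and wind once around the vertex. The strips are
dovetailed so that they cannot both be peeled off: some stretch of them always
closes up into a loop. A single loop could escape by rolling over an edge of
the base, but the three loops obstruct one another.

We first study an ideal mechanism made of whole facets, and then find cuts that
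enforce the constraints we need. Trapping bars in acute corners, and passing by
compactness from a rigid limit to a locked example, are ideas from the study of
locked planar linkages \cite{CDR02}.

\paragraph{The mechanism.}
Let $T$ be the regular tetrahedron with unit edges, base $uvw$, and top vertex
$o$. Its dihedral angle $\phi=\arccos\frac13$ is acute. Let $n$ be the outward
unit normal of the base, which we regard as pointing down.

The directions from $u$ along $\partial T$ form a spherical triangle with sides
$\pi/3$ and angles $\phi$. Parametrize it at constant speed by a $3$-periodic
curve $\gamma_0$ with
\[
 \gamma_0(0)=w-u,\qquad \gamma_0(1)=v-u,\qquad \gamma_0(2)=o-u .
\]
For $-3\le j\le3$, let the \emph{panel} $P_j$ be a copy of the facet at $u$
that contains the directions $\gamma_0[j,j+1]$, its \emph{home facet}. Hinge
$P_{j-1}$ to $P_j$ along the edge with direction $\gamma_0(j)$, and write the
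dihedral angle there as $\phi+\alpha_j$. These seven panels form the
\emph{chain at $u$}. The panels $P_{-1}$ and $P_1$ are its \emph{flaps}, with
angles $\alpha_0$ and $\alpha_1$. Rotating $T$ gives chains at $v$ and $w$. The
three chains share the base panel $P_0$, which is held fixed.

In all there are $19$ panels and $18$ hinges. A \emph{configuration} is any
point of the torus of hinge angles; panels may pass through each other. At
\emph{home}, all $\alpha_j$ are $0$. Two panels \emph{clash} if they have
different home facets, their planes are distinct, and their relative interiors
meet. Having a clash is an open condition on configurations.

\paragraph{Loops.}
We give the definitions for the chain at $u$. Each of its panels is moved from
home by a rotation about $u$. For $x\in[j,j+1]$, let $\gamma(x)$ be the image
of $\gamma_0(x)$ under the rotation of $P_j$, and call $\gamma[j,j+1]$
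\emph{bar $j$}. We keep only the part of $\gamma$ between $x_L=-9/4$ and
$y_R=13/4$, and continue it by two fictitious downward rays:
\[
 \gamma(x)=\gamma(x_L)+(x_L-x)n\quad(x<x_L),\qquad
 \gamma(y)=\gamma(y_R)+(y-y_R)n\quad(y>y_R).
\]
Let $\Sigma=\{(x,x+3):x_L\le x\le 1/4\}$, and let $N$ be its closed
$\frac1{16}$-neighborhood in the maximum norm. Define
\[
 G(x,y,\rho)=\gamma(x)-\rho\,\gamma(y)\qquad\text{on }N\times[\tfrac12,2].
\]
A \emph{loop} is a pair $(x,y)\in N$ such that $G(x,y,\rho)=0$ for some $\rho$.
If $x\ge x_L$ and $y\le y_R$, this means that $\gamma(x)=\gamma(y)$. If
$x\le x_L$, then $\gamma(y)$ lies on bar $0$, so the end $\gamma(x_L)$ is on or
above the base plane. At home, the zero set of $G$ is $\Sigma\times\{1\}$.

The \emph{deviation} of a pair $(x,y)\in N$ is the maximum of
$|\gamma(z)-\gamma_0(z)|$ over $z\in[x,y]\cap[x_L,y_R]$. For $\eta\ge0$, put
\[
 \Lambda_\eta=\{(x,y): x\ge x_L,\ y\le y_R,\ y-x\ge3+\eta\}.
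\]
A loop is \emph{$\eta$-short} if it is not in the interior of $\Lambda_\eta$.
All of these definitions are symmetric under the reflection that exchanges $v$
and $w$, which acts on parameters by $z\mapsto1-z$.

Our first lemma says that three short loops hold each other in place.

\begin{lemma}\label{lem:rigid}
The following holds for all sufficiently small $\delta>0$. If a configuration
has no clash, and each chain has a $0$-short loop of deviation at most
$\delta$, then these three loops have deviation $0$.
\end{lemma}

\begin{proof}
The interval $[x,y]\cap[x_L,y_R]$ of a loop has length at least $23/8$. If it
meets $[j,j+1]$ in length at least $1/4$, then $P_j$ is within $O(\delta)$ of
home. Hence each chain has, for each of its three home facets, a panel within
$O(\delta)$ of home.

Call a loop \emph{left} if $y\le1$, \emph{right} if $x\ge0$, and \emph{middle}
otherwise. Right loops are symmetric to left ones. A left loop has $\gamma(y)$
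on bar $0$ and $x\le-15/8$, so $\alpha_0$ and $\alpha_{-1}$ are $O(\delta)$.

We use the following coordinates near $v$. Write a point as $v+h(u-v)+p$ with
$p\perp uv$. Let $e_\theta$ be the unit vector perpendicular to $uv$ at angle
$\theta$ from the base, so that $e_0$ lies along the base and $e_\phi$ along
$uvo$. Let $W$ be the open wedge spanned by $e_0$ and $e_\phi$. Put
$\kappa=\cot(\pi/3)$, and let $L$ be the linear function with
$L(e_0)=L(e_\phi)=\kappa$. Then $L(e_\theta)>0$ when $|\theta-\phi/2|<\pi/2$,
and $L(e_\theta)>\kappa$ when $0<\theta<\phi$. Near $v$, the open facets $uvo$
and $vwo$ agree with the sectors
\[
 A_1=\{p=se_\phi,\ s>0,\ h>\kappa s\},\qquad A_2=\{p\in W,\ h=L(p)\}.
\]

\medskip\noindent
\emph{Step 1: a left loop with $\alpha_0\ge0$ has $\alpha_0=\alpha_{-1}=0$.}
If not, take a sequence of counterexamples with $\delta\to0$, the loop being on
the chain at $u$. We pass to subsequences freely. The panels $P_{-2}$ and
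$P_{-3}$ have a common corner at $v+\xi$, where
$\xi=\gamma(-2)-\gamma_0(-2)$. Opening the hinge $uw$ lifts this corner
vertically, and opening the hinge $uo$ moves it along the outward normal of
$uvo$. Thus
\[
 \xi=\tfrac{\sqrt3}{2}\bigl(\alpha_0\,e_{\pi/2}+\alpha_{-1}\,e_{\phi+\pi/2}\bigr)
      +O(\alpha_0^2+\alpha_{-1}^2).
\]
So $\xi\ne0$, and because $\alpha_0\ge0$, we have $\xi/|\xi|\to e_\omega$ with
$\phi-\pi/2\le\omega\le\phi+\pi/2$.

Magnify about $v$ by the factor $1/|\xi|$. The panels of the chain at $v$ are
moved by rotations that fix $v$, so two of them converge to $A_1$ and $A_2$.
The panels $P_{-2}$ and $P_{-3}$ of the chain at $u$ converge to $S(e_\phi)$
and $S(e)$ for some unit vector $e\perp uv$, where
\[
 S(e)=\{p=e_\omega+se,\ s>0,\ h>\kappa s\}.
\]
We find a transversal crossing of limit sectors with different home facets.
This gives a clash late in the sequence, a contradiction.

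Suppose that $\omega<\phi$. Then $L(e_\omega)>0$, so
$L(e_\omega+se_\phi)>\kappa s$. Also $e_\omega+se_\phi\in W$ for large $s$.
Therefore $S(e_\phi)$ crosses $A_2$.

Suppose that $\omega\ge\phi$. As $\omega<\pi$, both ends of bar $-2$ are
strictly above the base plane, so $x<-2$. We claim that either $e=e_0$, or the
ray $e_\omega+se$ hits the open ray along $e_0$. If $x\le x_L$, then $P_{-3}$
is within $O(\delta)$ of home, and $e=e_0$. Otherwise $y\le x+3$, and bar $-3$
runs from $\gamma(-2)$ through the point $\gamma(y)$ of bar $0$. This point is
at least as close to $\gamma(-2)$ as it is to $\gamma_0(1)$. After
magnification it either tends to infinity, and then $e=e_0$, or it tends to a
point $\lambda e_0$ with $|\lambda e_0-e_\omega|\le\lambda$, and then
$\lambda>0$. The claim follows.

If $\omega>\phi$, the ray $e_\omega+se$ therefore crosses the open ray along
$e_\phi$, so $S(e)$ crosses $A_1$. If $\omega=\phi$, then for small $s>0$ we
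have $e_\omega+se\in W$ and $L(e_\omega+se)>\kappa s$, so $S(e)$ crosses $A_2$.

\medskip\noindent
\emph{Step 2: middle loops.}
Call a flap \emph{closed} if it is within $O(\delta)$ of home and its angle is
at most $0$. By Step~1, a chain with a left or right loop has a closed flap. We
show that a chain with a middle loop also has one, and that the loop has
deviation $0$ unless the chain has a closed flap with negative angle.

A middle loop has $x>x_L$ and $y<y_R$, hence $y\le x+3$ and
$\gamma(x)=\gamma(y)$. Suppose that $x<-1$. Then $\alpha_0=O(\delta)$, and the
spherical distance from $\gamma(-1)$ to $\gamma(1)$ is at most
\[
 \tfrac\pi3\bigl((-1-x)+(y-1)\bigr)\le\tfrac\pi3 .
\]
So $\alpha_0\le0$. If $\alpha_0=0$, equality holds throughout. Then $y=x+3$,
and $\gamma[x,-1]$ and $\gamma[1,y]$ together form the side from $\gamma_0(1)$
to $\gamma_0(2)$, so the deviation is $0$. The case $y>2$ is symmetric.

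In the remaining case, bars $-1$ and $1$ meet, and
$\alpha_0,\alpha_1=O(\delta)$. If both angles are nonnegative, the mirror plane
that exchanges $v$ and $w$ separates these bars. They can then meet only if
both angles are $0$, in which case the deviation is $0$.

\medskip\noindent
\emph{Step 3: no closed flap has a negative angle.}
Suppose that one does, say a flap hinged on $uv$. The chain at $w$ has a closed
flap, hinged on $uw$ or $vw$; by symmetry, say on $uw$. Seen from $u$, these
flaps are arcs of length $\pi/3$. They leave the two ends of the base side of
the spherical triangle at positive angles $\phi_1<\phi$ and $\phi_2\le\phi$.
Their great circles therefore meet at a point of the triangle other than a
vertex. Such a point is at distance less than $\pi/3$ from every vertex, so the
arcs cross and the flaps clash.

\medskip\noindent
\emph{Step 4: the end panels.}
We now know that middle loops have deviation $0$, that left loops have $P_{-1}$
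and $P_{-2}$ at home, and that right loops have $P_1$ and $P_2$ at home. In
particular, the chain at $v$ has a panel lying exactly on $vwo$.

It remains to treat a left loop at $u$ with $x<-2$. The panel $P_{-3}$ is the
base rotated about $uv$. If $x>x_L$, then bar $-3$ meets bar $0$ away from the
hinge, so $P_{-3}$ is at home. If $x\le x_L$, then $P_{-3}$ is near home and
$\gamma(x_L)$ is on or above the base plane. Near $v$, the panel is then
$\{p=se_\theta,\ s>0,\ h>\kappa s\}$ with $0\le\theta<\phi$. If $\theta>0$,
then $L(se_\theta)>\kappa s$, and $P_{-3}$ clashes with the panel on $vwo$. So
$\theta=0$, and the deviation is $0$.
\end{proof}

Fix $\delta<1/4$ as in Lemma~\ref{lem:rigid}. Take it so small that every loop
of deviation at most $\delta$ lies in the interior of $N$ and has
$\frac12<\rho<2$. This is possible because such a loop is an approximate zero
of the home map $G$.

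Let $B_\eta$ be the compact set of configurations in which each chain has an
$\eta$-short loop of deviation at most $\delta$, and one of these loops has
deviation exactly $\delta$. For small $\eta>0$, every configuration in $B_\eta$
has a clash. Otherwise, a limit of clash-free configurations and their loops as
$\eta\to0$ would contradict Lemma~\ref{lem:rigid}. Fix such an $\eta<1/100$,
and put
\[
 B=B_\eta,\qquad \Lambda=\Lambda_\eta,\qquad \Gamma=N\cap\partial\Lambda .
\]
We call $\Gamma$ the \emph{fence}. It consists of three segments, on the lines
$x=x_L$, $y=x+3+\eta$, and $y=y_R$, and on it $\eta\le y-x-3\le1/8$.

Next we show that a loop cannot disappear without crossing the fence or
meeting~$B$. The approximations allowed in the statement are needed only in
Section~\ref{sec:edge}.

\begin{lemma}\label{lem:persist}
Let $c_t$, $0\le t\le1$, be a path of configurations that starts at home and
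avoids $B$. Suppose that, for each chain, the corresponding family $G_t$ is a
uniform limit of continuous families with no zero on
$\Gamma\times[\frac12,2]$. Then the panels of $c_1$ are not all coplanar.
\end{lemma}

\begin{proof}
We use homotopy invariance of the Brouwer degree in the following form
\cite{LS34}. Let $O$ be bounded and relatively open in $\R^3\times[0,t_1]$. If
a continuous map $\overline O\to\R^3$ has no zero on the relative boundary of
$O$, then its degree at $0$ is the same on all time slices $O_t$.

Let $t^*>0$ be the first time at which some chain has an $\eta$-short loop of
deviation exactly $\delta$, or let $t^*=1$ if there is no such time. Fix
$t_1<t^*$ and a chain, say the one at $u$. Let $O$ consist of the
$(x,y,\rho,t)$ such that $0\le t\le t_1$, $\frac12<\rho<2$, and $(x,y)$ lies in
$\operatorname{int}N\setminus\Lambda$ and has deviation less than $\delta$ at
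time~$t$.

The map $G_0$ has no zero on the boundary of $O_0$. To find its degree, let $m$
be a vector in the interior of the cone of $T$ at $u$, and solve
$G_0=\lambda m$ for small $\lambda>0$. At home, $\gamma(x)$ is never interior
to this cone. But $\rho\gamma(y)+\lambda m$ is interior to it if $y\le y_R$. So
$y>y_R$, and the equation reads
\[
 \gamma_0(x)-\rho\,\gamma_0(y_R)-\rho\,(y-y_R)\,n=\lambda m .
\]
Any solution is close to $(1/4,y_R,1)$, where the left side vanishes and has a
nonsingular derivative. Hence this equation has exactly one nearby solution,
and that solution does have $y>y_R$, because $m\cdot n<0$. So the degree is
$\pm1$.

Every boundary point of $O$ either lies over the fence or lies in the compact
subset of $\overline O$ where the deviation is $\delta$, or
$(x,y)\in\partial N$, or $\rho\in\{\frac12,2\}$. On this subset $G$ has no
zero, by the choice of $\delta$ and $t_1$. Every sufficiently close
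approximation from the hypothesis is therefore nonzero on the whole boundary
of $O$ and has degree $\pm1$. It thus has a zero at time $t_1$. Passing to the
limit, the chain has an $\eta$-short loop of deviation at most $\delta$ at
time~$t_1$.

By compactness, all three chains have such loops at time $t^*$. Because
$c_{t^*}\notin B$, no $\eta$-short loop at that time has deviation exactly
$\delta$, so $t^*=1$. The parameter interval of a loop contains $-1/2$ or
$3/2$, where $\gamma_0$ has height $\sqrt2/3>\delta$ above the base plane.
So $c_1$ does not lie in that plane.
\end{proof}

It remains to design the plates. For $j=-2,-1,0$, let $\sigma_j$ be the segment
of the fence with $j-2\eta\le x\le j+\eta$. At a point of the fence outside the
interiors of these three segments, $x$ and $y$ are interior to two bars whose
indices differ by $3$.

\begin{lemma}\label{lem:disc}
There is a closed polygonal disc $D\subset\partial T$, containing no vertex of
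$T$, that the edges of $T$ divide into $19$ plates hinged in the same way as
the panels. It can be chosen with the following properties.
\begin{enumerate}
\item[(a)] In every configuration in $B$, two plates of $D$ cross transversally
at a point interior to both.
\item[(b)] For the chain at $u$, the fence is a finite union of closed
segments, including the $\sigma_j$, each carrying a continuous function $r>0$.
For $(x,y)$ on such a segment, $u+r\gamma_0(x)$ and $u+r\gamma_0(y)$ are
interior points of $D$, on the plates or hinges that correspond to the
parameters $x$ and $y$. The same holds at $v$ and $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
We list disjoint sets that the plates must contain, and then deform a simple
disc until they do.

By compactness of $B$, there is an $\ell\in(0,\frac1{10})$ such that, in every
configuration in $B$, two clashing panels share a segment of length $\ell$ at
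distance at least $\ell$ from both their boundaries. For a facet $F$, let
$F^\circ$ be the triangle of points at distance at least $\ell$ from
$\partial F$. Draw narrow concentric annuli about a corner of $F^\circ$,
separated by narrow gaps, and assign them cyclically to the panels with home
facet $F$. Call the components of their intersections with $F^\circ$
\emph{stripes}.

Along a segment of a given length $\lambda$ in $F^\circ$, the distance to the
corner varies by at least a fixed positive amount. So if the annuli and gaps
are narrow enough, each such segment contains a subsegment of a fixed length
$\lambda'>0$ in a stripe of any prescribed panel. Apply this to the four facets
$F_1,\dots,F_4$ in turn, with $\lambda=\ell_i$ and $\lambda'=\ell_{i+1}$,
starting from $\ell_1=\ell$. Suppose that clashing panels have home facets
$F_i$ and $F_j$ with $i<j$. Their common segment contains a subsegment of
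length $\ell_{i+1}\ge\ell_j$ in a stripe of the first panel, and this
subsegment meets a stripe of the second. So (a) holds if each plate contains
its stripes in its interior.

Next choose a positive piecewise linear function $g<\ell$ on $[x_L,y_R]$ with
$g(x+3)>g(x)$ wherever both sides are defined. For $j=-2,-1,0$, require that
$g$ be strictly decreasing on $[j-2\eta,j+\eta]$, and that
$g(x+3+\eta)=g(x)$ for $x$ in this interval. These requirements are compatible:
for $|x-j|\le\eta$ they give $g(x+3)=g(x-\eta)>g(x)$. The curve
$u+g(x)\gamma_0(x)$ is a simple spiral around $u$. Draw the same spiral at $v$
and $w$, and join the point $x=1/2$ of each spiral straight to the center of
the base. A thin polygonal neighborhood $D_0$ of the resulting tree has the
required $19$ plates and $18$ hinges. With $r=g(x)$, it satisfies (b) on the
segments $\sigma_j$. The points involved form $18$ short disjoint \emph{hinge
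arcs}, each crossing one edge.

Divide the rest of each fence into segments shorter than $\eta/2$. Give these
segments distinct constant radii $r<\min g$. Each segment then prescribes two
disjoint circular arcs, possibly single points, in an open facet, and assigns
each to a plate.

These arcs and the stripes are pairwise disjoint, simply connected, and
disjoint from the hinge arcs. Enclose them in disjoint polygonal discs that
avoid the hinge arcs and the edges of $T$. An open facet minus the hinge arcs
is a connected surface. In a connected surface, any two ordered families of the
same finite number of disjoint polygonal discs are related by a compactly
supported piecewise linear homeomorphism. So there is such a homeomorphism of
$\partial T$, equal to the identity near the edges and the hinge arcs, that
carries small discs chosen inside the appropriate plates of $D_0$ onto the
enclosing discs. Let $D$ be the image of $D_0$.
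\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lock}]
The complement of $D$ is an open disc containing the vertices of $T$. In it,
draw a simple polygonal path $C$ that starts and ends at vertices, visits the
other two, and meets the edges in finitely many points. Call the vertices
$a_1,\dots,a_4$ in order along $C$. Let $U=\partial T\setminus C$.

No cut tree on a regular tetrahedron causes overlap \cite{Aki07}; we recall
why. The surface $\partial T$ is the quotient of the plane by the group
generated by the half-turns about the points of the unit triangular lattice.
Away from the vertices, the quotient map is a locally isometric covering. So
the simply connected set $U$ lifts injectively, and the lift is its
development.

Two boundary points of the development could coincide only if they were the two
copies of one point of $C$. On $(a_1,a_2]$, the copies differ by the half-turn
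about the image of $a_1$, and similarly on $[a_3,a_4)$. On $(a_2,a_3)$, they
differ by a product of two distinct half-turns, which is a nonzero translation.
So they never coincide, and the development is a simple polygon.

Suppose that $U$ has a blooming. Restrict it to $D$ and hold the base plate
fixed. This gives a path of configurations from home to a flat configuration.
By Lemma~\ref{lem:disc}(a), the path avoids $B$. A zero of $G_t$ over the fence
would mean that $\gamma(x)=\gamma(y)$. The two distinct points of $D$ in
Lemma~\ref{lem:disc}(b) would then both be at $u+r\gamma(x)$, which is
impossible in a blooming. So Lemma~\ref{lem:persist} applies, with $G_t$ as its
own approximation, and gives a contradiction.
\end{proof}

\section{An Edge Unfolding That Cannot Be Bloomed Monotonically}
\label{sec:edge}

We can turn the cut $C$ into a path of edges by inflating the tetrahedron
slightly. This creates many new hinges, but they are almost flat, so a monotone
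motion can hardly use them.

\begin{theorem}\label{thm:edge}
There is a convex polyhedron in $\R^3$ with an edge unfolding that has no
monotone blooming. Its cut is a Hamiltonian path.
\end{theorem}

Place the origin at the center of $T$, and keep $C$, $U$, and $D$ as above.

\begin{lemma}\label{lem:inflate}
There are convex polyhedra $Q_i\to T$ with the following properties. Radial
projection takes the facets of every $Q_i$ to one fixed subdivision of the
facets of $T$, all of whose vertices lie on $C$. The path $C$ corresponds to a
Hamiltonian path of edges of $Q_i$, and cutting along this path gives an
unfolding.
\end{lemma}

\begin{proof}
We start with a standard device for conforming Delaunay triangulations. Regard
all points where $C$ meets an edge of $T$ as corners of $C$. Let $V\subset C$
consist of the corners, the points at one small fixed distance from each corner
along its incident segments, and a sufficiently fine subdivision of the
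remaining pieces. Then, for consecutive $p,q\in V$, the closed ball with
diameter $pq$ contains no other point of $V$.

For small $\eps>0$, let $Q_\eps$ be the convex hull of the points
$z_\eps=z/(1+\eps|z|^2)$, $z\in V$. Let $p,q\in V$ be consecutive, and let
$a_0\cdot z=1$ be the plane of a facet of $T$ containing them. Put
$a=a_0+\eps\bigl(p+q-(p\cdot q)\,a_0\bigr)$. For $z$ in that plane,
\[
 a\cdot z-1-\eps|z|^2=-\eps\,(z-p)\cdot(z-q).
\]
For $z\in V$ off the plane, the left side is negative when $\eps$ is small.
Hence $a\cdot z_\eps\le1$ for all $z\in V$, with equality only at $p$ and $q$.
So $p_\eps q_\eps$ is an edge, and $C$ becomes a Hamiltonian path of edges.

Choose a sequence $\eps\to0$ along which the vertex sets of the facets, as
subsets of $V$, do not change. Three collinear points of $V$ cannot belong to
one such set. Indeed, their images would lie both on a facet and in a plane
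through the origin, and so would be three collinear vertices. The plane of each
facet therefore converges to a facet plane of $T$. Because $z\mapsto z_\eps$ is
radial, the facets project to a fixed subdivision of the facets of~$T$.

Finally, the developments converge vertex by vertex to that of $U$, which is a
simple polygon. Their boundaries are therefore eventually simple, and an
immersed disc with a simple boundary does not overlap itself.
\end{proof}

A limit of bloomings may touch itself. The next lemma rules out most of the
touching that would matter.

\begin{lemma}\label{lem:noncoplanar}
Suppose that all dihedral angles of a chain lie in $[\phi,\pi]$. If bars $j$
and $j+3$ lie on one great circle and share a point $\gamma(x)=\gamma(y)$
interior to both, then $y=x+3$.
\end{lemma}

\begin{proof}
The points $\gamma(j+1),\gamma(j+2),\gamma(j+3)$ form an isosceles triangle,
possibly degenerate, with legs $\pi/3$ and apex angle at least $\phi$. Its base
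has length between $\pi/3$ and $2\pi/3$. The shared point is on the great
circle of the base, and at distance less than $\pi/3$ from both ends of the
base, so it lies on the base. Hence the angle between bars $j$ and $j+1$ is the
base angle, which must then be at least $\phi$. But the base angle strictly
decreases as the apex angle grows, and it equals $\phi$ when the apex angle
does. So the triangle is equilateral. Its base is made up of $\gamma[x,j+1]$
and $\gamma[j+3,y]$, which gives $y-x=3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Suppose that all the unfoldings in Lemma~\ref{lem:inflate} have monotone
bloomings. Parametrize each blooming over $[0,1]$ so that the sum of its
dihedral angles grows at a constant rate. The angles are then uniformly
Lipschitz functions of time, so a subsequence converges uniformly. In the
limit, the edges interior to facets of $T$ stay flat. Each hinge of $U$ is a
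single edge of the subdivision, and its angle moves from $\phi$ to $\pi$ within
$[\phi,\pi]$.

We thus obtain a path of configurations $c_t$ from home to flat. The
corresponding maps of $D$ are the uniform limit of continuous families of
injective maps $f_{i,t}\colon D\to\R^3$. A transversal crossing at interior
points of two plates survives every small uniform perturbation, so $c_t$ has no
such crossing. By Lemma~\ref{lem:disc}(a), the path avoids $B$. By
Lemmas~\ref{lem:disc}(b) and~\ref{lem:noncoplanar}, $G_t$ has no zero over the
fence outside the interiors of the $\sigma_j$.

For small $\beta>0$, the map
\[
 H_{i,t}(x,y,\rho)=\frac1r\Bigl(f_{i,t}\bigl(u+r\gamma_0(x)\bigr)
                   -f_{i,t}\bigl(u+\rho r\gamma_0(y)\bigr)\Bigr)
\]
is defined on the patches $\sigma_j\times[1-\beta,1+\beta]$. It has no zero
because $f_{i,t}$ is injective, and it converges uniformly to $G_t$. Extend
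$H_{i,t}-G_t$ continuously to $N\times[\frac12,2]$ and all $t$, without
increasing its maximum norm, and add the extension to $G_t$. The result is
nonzero on the patches. For large $i$, it is also nonzero on the rest of
$\Gamma\times[\frac12,2]$, where $|G_t|$ is bounded away from $0$. The same
applies to the other two chains, so Lemma~\ref{lem:persist} gives a
contradiction.
\end{proof}

\section{Blooming the Source Unfolding in Every Dimension}
\label{sec:source}

Let $Q\subset\R^{d+1}$ be a convex polytope, and let $s$ be interior to a
facet. The source unfolding cuts along the closure of the set of points that
have more than one shortest path to $s$ on $\partial Q$. We use the following
facts about the remaining set $U$, from \cite[Sections~1--3]{MP08}. It is an
unfolding, and it avoids all faces of dimension at most $d-2$. The shortest
path from $s$ to a point of $U$ stays in $U$, crosses ridges transversally, and
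develops to a straight segment. The point is determined by the length and the
initial direction of this path.

Root the tree of plates at the plate containing $s$, and hold that plate fixed.
By convexity, a shortest path crosses each ridge at most once, so it descends
through the tree.

\begin{algorithm}[Leaves-First]
Open the hinges monotonically until they are flat, at any speeds and with any
number moving at once, subject to one rule: a hinge may start to open only when
all hinges below it in the tree are flat.
\end{algorithm}

The algorithm of \cite{DDH11} is the case of a post-order traversal with $d=2$.

\begin{theorem}\label{thm:source}
For every $d\ge2$, every run of Leaves-First is a monotone blooming of the
source unfolding.
\end{theorem}

The idea that a shortest path stays shortest while it is unbent comes from
\cite{DDH11}, where the path is measured on a growing polyhedron. A smooth
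relative is the problem ``Involute of geodesic'' in \cite{Pet09}. We measure
instead in the fixed space $E=\R^{d+1}\setminus\operatorname{int}Q$, and we
keep track of uniqueness.

\begin{lemma}\label{lem:unbend}
Let $F$ and $F'$ be facets of $Q$ sharing a ridge with affine hull $A$. Let
$\sigma$ be the unique shortest path in $E$ from $s$ to a point $y$. Suppose
that $\sigma$ follows $\partial Q$ until it first meets $A$, at a point $p$,
and then runs straight to $y$ in the half-hyperplane bounded by $A$ that
contains $F'$. Open the dihedral angle by rotating $y$ about $A$ to a point
$y'$, going no farther than the hyperplane of $F$. Then $\sigma[s,p]$ followed
by the segment $py'$ is the unique shortest path in $E$ from $s$ to $y'$.
\end{lemma}

\begin{proof}
Let $\theta$ be the polar angle about $A$, with $F$ at $\theta=0$ and $F'$ at
$\theta=\varphi$. Then $Q$ lies in the wedge $W=\{0\le\theta\le\varphi\}$, and
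$y'$ has an angle in $[\varphi,\pi]$. The new path lies in $E$ and has length
$|\sigma|$.

Let $\pi_1$ be the nearest-point projection onto the halfspace
$\{0\le\theta\le\pi\}$. On this halfspace, let $\pi_2$ replace $\theta$ by
$\min(\theta,\varphi)$. Neither map increases the length of a path. Their
composition $\Pi=\pi_2\pi_1$ fixes $W$ and sends everything else to
$\partial W$, so $\Pi(E)\subseteq E$. Also $\Pi(y')=y$. Hence every path $\tau$
in $E$ from $s$ to $y'$ satisfies $|\tau|\ge|\Pi\tau|\ge|\sigma|$.

Suppose that equality holds. Then $\Pi\tau$ traces $\sigma$, and neither map
shortens $\tau$. The map $\pi_1$ strictly shortens a path that starts in the
halfspace and leaves it, so $\tau$ stays in the halfspace. The map $\pi_2$
strictly shortens a path that leaves $W$ without touching $A$, so $\tau$ stays
in $W$ until it first meets $A$. Thus $\tau$ agrees with $\sigma$ up to $p$.
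The rest of $\tau$ has length $|py|=|py'|$, so it is the segment $py'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:source}]
A shortest path in $E$ between points of $\partial Q$ never leaves $Q$, because
an excursion would be a straight segment with both ends in $Q$. So for
$x\in U$, the shortest surface path $\sigma_x$ from $s$ to $x$ is the unique
shortest path in $E$.

Fix a moment of the motion. Reading from $s$, the hinges crossed by $\sigma_x$
are first unmoved, then at most one is partly open, and the rest are flat. We
can therefore obtain the current image of $\sigma_x$ by opening its hinges one
at a time, starting with the last. Whenever a hinge becomes flat, the two
segments that meet there become collinear, so Lemma~\ref{lem:unbend} applies
again at the preceding hinge. By induction, the image of $\sigma_x$ is the
unique shortest path in $E$ from $s$ to the image of $x$.

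If $x$ and $x'$ have the same image, then so do $\sigma_x$ and $\sigma_{x'}$.
These paths then have the same length and initial direction, so $x=x'$.
\end{proof}

Open Problem~2 of \cite{DDH11} asks whether the source unfolding avoids
intersection under every monotone schedule. It does not.

\begin{proposition}\label{prop:order}
There is a source unfolding of a convex polyhedron in $\R^3$ in which partly
opening a single hinge makes two shortest paths from the source collide.
\end{proposition}

\begin{proof}
On the cube $[0,100]^3$, take $s=(10,1,0)$, $t_1=(0,4,7)$, and $t_2=(0,1,8)$.
A shortest path from $s$ to either target $(0,y,z)$ uses only the three facets
at the origin, and passes on one side of the origin or the other. The direct
route has squared length $(y-1)^2+(z+10)^2$. The route through the facet $y=0$
has squared length $(y+10)^2+(z+1)^2$, which is smaller for both targets. It
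crosses the $x$-axis at $x=10-(y+10)/(z+1)$. This is $8.25$ for $t_1$, and
$79/9>8.5$ for $t_2$.

Now intersect the cube with the halfspace $y+z\ge\eps(x-8.5)$. This replaces
the part $x>8.5$ of the edge on the $x$-axis by a thin facet; call the rest of
the edge $e$. For small $\eps$, shortest paths from $s$ to points near $t_1$
and $t_2$ are close to the two paths on the cube. Their facet sequences are
therefore determined, so they are unique and $t_1,t_2\in U$. The path to $t_1$
crosses $e$, while the path to $t_2$ crosses the thin facet instead.

Opening the hinge on $e$ leaves $t_2$ fixed and rotates $t_1$ about the
$x$-axis toward the facet $y=0$. Because $4^2+7^2=1^2+8^2$, a rotation by less
than $\pi/2$ carries $t_1$ to $t_2$.
\end{proof}

\section{Open Problems}
\label{sec:open}

The proof of Theorem~\ref{thm:edge} needs monotonicity to keep the new hinges
nearly rigid, and we do not know whether this restriction can be removed.

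\begin{open}
Does some convex polyhedron have an edge unfolding with no continuous blooming
at all?
\end{open}

The plates in Theorem~\ref{thm:lock} are obtained by compactness, and we have
no explicit bound on the number of segments in the cut. The proof also relies
on acute dihedral angles, and on the fact that no unfolding of the regular
tetrahedron overlaps.

\begin{open}
Does every convex polyhedron have an unfolding with no continuous blooming? How
few segments can the cut of such an unfolding have?
\end{open}

Proposition~\ref{prop:order} uses two different shortest paths. Open Problem~1
of \cite{DDH11}, which asks whether a single shortest path can hit itself when
its hinges are opened, is not settled here.

\end{document}
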